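\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Gaussian Fluctuations and a Non-Universal Cumulant Crossing at the\\ Field-Pulse Induced Magnetisation-Reversal Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reversal of an ordered square-lattice Ising magnet by an opposing field pulse is studied analytically. Simulations had placed this transition in a new universality class, with a fourth order cumulant crossing at $U^*\simeq0.44$ and an exponent $\nu\simeq1.4$. We prove that the magnetisation at the end of the pulse has Gaussian fluctuations, and obtain the finite-size scaling function of the cumulant in closed form. For random updating, $U^*=0$ and $\nu=1$ at every temperature below the static transition and for every pulse width. For sequential updating, the same scaling form is proved for $T>2/\ln3$, for long enough pulses, and for single-sweep pulses at all temperatures. The lines along which the sweep starts then shift the mean magnetisation at the same order as its fluctuation, which makes $U^*$ non-universal. For a single sweep $U^*$ takes every value between $0$ and $2/3$, and $U^*\simeq\frac23-\frac83e^{-2/T}$ at low temperature.
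\end{abstract}

\maketitle

\section{Introduction}

A ferromagnet driven by a time-dependent field can undergo transitions that have no static counterpart \cite{rmp}. For an oscillating field, simulations place the dynamic transition in the static Ising class \cite{korniss}. A single pulse opposing the existing order gives a different transition, at which the magnetisation $m_w$ at the end of the pulse changes sign. Misra and Chakrabarti studied it by Monte Carlo methods and obtained correlation length exponents $\nu\simeq1.5$ \cite{mc98} and $\nu=2.0\pm0.5$ \cite{mc00}. Mean-field theory gave diverging length and time scales \cite{smc}.

Chatterjee and Chakrabarti \cite{cc} then measured the fourth order cumulant of $m_w$. For low temperatures and short pulses they found a crossing value $U^*\simeq0.42$--$0.46$, under both random and sequential updating, and $\nu\simeq1.4$. They proposed a new universality class there. For higher temperatures they found $U^*$ close to zero and proposed a second, mean-field-like class. Biswas, Kundu and Chandra \cite{bkc} later observed numerically that $U^*$ drifts continuously with temperature. They compared this with the known sensitivity of the static cumulant to boundary conditions and anisotropy \cite{selke}, but retained the proposal of a distinct class. To our knowledge neither the limit of the cumulant nor a cause of its drift has been derived.

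We obtain both here. Central limit theorems at fixed times are known for continuous-time particle systems \cite{dlly,penrose}, and the droplet picture of metastable decay also predicts self-averaging \cite{rrn}. Such results describe fluctuations about the finite-size mean. The cumulant of Ref.~\cite{cc} is not centred, so it also depends on that mean to order $1/L$ on a lattice of side $L$. Sequential updating produces a term of exactly this order, even with periodic boundaries, and this term fixes $U^*$.

\section{Model and the Transition}

Spins $S_z=\pm1$ occupy an $L\times L$ periodic square lattice with $N=L^2$ sites and Hamiltonian
\begin{equation}
H=-\sum_{\{zz'\}}S_zS_{z'}-h(t)\sum_zS_z ,
\end{equation}
where each bond is counted once. We put $\beta=1/T$ and take $T<T_c^0=2/\ln(1+\sqrt2)$. The pulse is $h(t)=-h$, with $h\ge0$, and lasts for an integer number $n=\Delta t\ge1$ of Monte Carlo steps. At its end $m_w=N^{-1}\sum_zS_z$ is recorded. Under \emph{random} updating a step consists of $N$ updates at independent uniformly chosen sites. Under \emph{sequential} updating it is one sweep through the rows from the bottom up, each row from left to right.

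The updates follow the Glauber rule. A spin with $k$ negative neighbours is set to $-1$ with probability
\begin{equation}
q_k=\tfrac12\left[1-\tanh\beta(4-2k-h)\right].
\end{equation}
Equivalently, each update draws an independent threshold $\theta\in\{0,\dots,5\}$ with $P(\theta\le k)=q_k$ for $k\le4$, and gives $-1$ when $k\ge\theta$. The influence of one neighbour is measured by
\begin{equation}
\kappa=2\max_{0\le k\le3}(q_{k+1}-q_k)\le2\tanh\beta .
\end{equation}
For $h\le2$ one has $\kappa=\tanh\beta h+\tanh\beta(2-h)$. Thus $\kappa<1$ near $h=0$ at every $T$, and $\kappa<1$ for all $h$ when $T>T_1\equiv2/\ln3\simeq1.82$.

Before the pulse the system is in the positive phase $\mu_L$, defined as the zero-field Gibbs state conditioned on $\sum_zS_z\ge0$. Let $\mu^+$ be the infinite-volume plus state, whose magnetisation is $m_0=(1-\sinh^{-4}2\beta)^{1/8}$ \cite{yang}. Let $\mu_V^+$ be the Gibbs state in $V$ with plus boundary, and $B_r(z)$ the square of radius $r$ about $z$. Distances are in the maximum norm, and $C,c$ denote positive constants that may change from line to line.

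We use two equilibrium facts, valid for all $T<T_c^0$. The first is
\begin{equation}\label{eq1}
0\le\mu^+_{B_r(0)}(S_0)-m_0\le Ce^{-cr}.
\end{equation}
In the random-cluster representation, this difference is at most the probability that a dual path crosses $B_r\setminus B_{r/2}$ or surrounds $B_{r/2}$. That probability is exponentially small \cite{bdc} and decreases with $\beta$. The constants in (\ref{eq1}) are therefore uniform for $T$ bounded away from $T_c^0$. The second fact is that, for some $\epsilon\in(0,1)$,
\begin{equation}\label{eq2}
|\mu_L(S_0)-m_0|+\mu_L\Big(\sum_zS_z\le\epsilon N\Big)\le Ce^{-cL}.
\end{equation}
The first term is bounded by (\ref{eq1}) and weak spatial mixing within a phase \cite{gs}. The second is the surface-order large deviation bound \cite{pisztora,gs}.

In a sweep, a site is updated after its left and lower neighbours and before its right and upper ones. On the periodic lattice this order is reversed across two \emph{seams}, where the last column meets the first and the last row meets the first. We use two infinite systems, both started from $\mu^+$ and constructed in Step 1 below. The \emph{plane} has no seam. The \emph{cut plane} has one, between columns $-1$ and $0$. Let $m(h)$ be the mean final spin in the plane, and $m(h)+g(x)$ the mean in column $x$ of the cut plane. The total seam effect is
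\begin{equation}
b(h)=2\sum_{x\in\mathbb Z}g(x).
\end{equation}
For random updating the plane carries independent rate-one Poisson clocks, run for time $n$, and $b=0$.

\section{Analytical study and the results}

The cumulant of Refs.~\cite{binder,cc} is
\begin{equation}
U_L(h)=1-\frac{\langle m_w^4\rangle}{3\langle m_w^2\rangle^2}.
\end{equation}

\begin{theorem}
Fix $T<T_c^0$ and $n\ge1$. Let the updating be random, or let it be sequential with (i) $T>T_1$, or (ii) $n\ge n_0(T)$ for a certain finite $n_0(T)$, or (iii) $n=1$. Then there is a unique field $h_c$ at which $\langle m_w\rangle$ changes sign as $L\to\infty$. Near $h_c$, the function $m$ is continuously differentiable, with $a\equiv-m'(h_c)>0$, and spin covariances in the plane decay exponentially at a rate bounded away from zero.

At $h=h_c+y/L$, the variable $Lm_w$ converges, with all its moments, to a Gaussian of mean $b-ay$ and variance $\sigma^2>0$. Here $b=b(h_c)$, and $\sigma$ does not depend on $y$. Uniformly for bounded $y$,
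\begin{equation}\label{scal}
U_L\to\Phi\Big(\frac{b-ay}{\sigma}\Big),\qquad\Phi(v)=\frac23\,\frac{v^4}{(1+v^2)^2}.
\end{equation}
In particular $U^*\equiv\lim_LU_L(h_c)=\Phi(b/\sigma)$, and $U^*=0$ for random updating.
\end{theorem}

The scaling variable is $(h-h_c)L$, so the finite-size exponent is $\nu=1$, although the correlation length stays finite. The zero of $\langle m_w\rangle$ lies at $h_c+b/(aL)+o(1/L)$. If $b\ne0$, the limit curves (\ref{scal}) for any two sizes in a fixed ratio cross transversally at $y=0$, at height $U^*$. Their only other intersection has a height that depends on the ratio. If $b=0$, they meet only at height zero.

\begin{theorem}
Let the updating be sequential. For every $n$, $U^*=O((T_c^0-T)^{1/2})$ as $T\to T_c^0$. For $n=1$, $U^*$ is continuous on $0<T<T_c^0$, and as $T\to0$
\begin{equation}\label{lowT}
U^*=\frac23-\frac83e^{-2/T}+O\big(T^{-2}e^{-4/T}\big).
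\end{equation}
Hence for $n=1$ every value in $(0,2/3)$ occurs as $U^*$ at some temperature.
\end{theorem}

Steps 1--6 prove Theorem 1, and Steps 7 and 8 prove Theorem 2. In Steps 1--5, $h$ ranges over a compact set, on which $\kappa<1$ if the updating is sequential. Until Step 5, random updating means Poisson clocks. From now on $S_z$ denotes the final spin.

\medskip\noindent\emph{Step 1. Localisation.}
Let $S_z^r$ be the final spin at $z$ when only the updates in $B_r(z)$ are performed, with the same thresholds, and all other spins keep their initial values. For every initial configuration we claim that
\begin{equation}\label{loc}
P(S_z\ne S_z^r)\le Ce^{-cr}.
\end{equation}
Define a \emph{chain} by starting at the last update of $z$ and repeatedly stepping to the latest earlier update of a neighbour. With Poisson clocks, $S_z\ne S_z^r$ requires a chain of $r$ steps. The mean number of these is at most $4^rn^{r+1}/(r+1)!$, which gives (\ref{loc}).

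For sweeps we use the contraction argument of Dobrushin and Vasershtein \cite{vas}. Given the past, an update in the box gives different spins in the two systems with probability at most $\kappa/2$ times the number of neighbours at which they differ. Iterating $r$ times bounds the left side of (\ref{loc}) by $(\kappa/2)^r$ times the number of $r$-step chains.

A step to the right or upwards leads to the previous sweep, unless it crosses a seam. A chain can cross each seam in this direction at most once per sweep. So at most $3n$ steps go right or up, and there are at most $(r+1)^{3n}2^r$ chains. The probability is at most $(r+1)^{3n}\kappa^r$, which proves (\ref{loc}). For $n=1$, in the plane or in the columns $x\ge0$ of the cut plane, all steps go left or down, so
\begin{equation}\label{loc1}
P(S_z\ne S_z^r)\le\kappa^r .
\end{equation}
The same bounds compare $S_z^r$ with the result of updating any larger region. Hence $S_z=\lim_rS_z^r$ exists almost surely in the plane and the cut plane, and this defines these systems.

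\medskip\noindent\emph{Step 2. Decoupling.}
Let $A$ be a finite set of sites and $V$ its $r$-neighbourhood. Then $\mu^+$ and $\mu_V^+$ can be coupled to agree on $A$, except with probability $C|A|e^{-cr}$. Indeed $\mu_V^+$ dominates $\mu^+$. In a monotone coupling, the probability of disagreement at a site is half the difference of the means, and (\ref{eq1}) bounds this on $A$.

The same holds for $\mu_L$ if $|V|\le\epsilon N/2$. When the spins outside $V$ sum to at least $|V|$, the constraint defining $\mu_L$ is inactive, so the conditional law in $V$ is dominated by $\mu_V^+$. By (\ref{eq2}) the opposite case has probability at most $Ce^{-cL}$. Equations (\ref{eq1}) and (\ref{eq2}) again bound the difference of the means.

Together with (\ref{loc}), this has two consequences. First, a moment of final spins on the periodic lattice is within $O(e^{-cr})$ of its value in the plane or cut plane, provided that $r\le cL$ and the update orders agree within distance $r$ of the sites concerned.

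Second, joint cumulants of final spins satisfy
\begin{equation}\label{cum}
|\langle S_{z_1};\dots;S_{z_p}\rangle|\le C_pe^{-c_p\rho},
\end{equation}
where $\rho$ is the diameter of $\{z_1,\dots,z_p\}$. To see this, split the sites into two groups at distance at least $\rho/p$, and let $r$ be a small multiple of $\rho$. Replace each $S_{z_i}$ by $S_{z_i}^r$, and the initial state by $\mu_V^+$ with $V=\bigcup_iB_{2r+1}(z_i)$. All joint moments change by $O(r^2e^{-cr})$. The two groups are now independent, so the cumulant vanishes. By the Cauchy--Schwarz inequality, the argument also applies to local functions of the final spins and of the numbers $K_z$ of clock rings, provided these functions have bounded moments.

\medskip\noindent\emph{Step 3. Dependence on the field.}
Write
\[
m=\langle S_0^0\rangle+\sum_{r\ge1}\langle S_0^r-S_0^{r-1}\rangle .
\]
The field enters only through the law of the thresholds. The derivative of the $r$th term is therefore $\langle(S_0^r-S_0^{r-1})D_r\rangle$, where $D_r$ is the sum of $\partial_h\ln P(\theta)$ over the updates in $B_r(0)$. Given the clocks, its summands are independent, bounded and centred, so $\langle D_r^2\rangle\le Cr^2$. By (\ref{loc}) and the Cauchy--Schwarz inequality, the derivatives are $O(e^{-cr})$. Thus $m$ is continuously differentiable.

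The same expansion applies to $g(x)$. There the terms with $r<|x|$ cancel between the plane and the cut plane, so
\begin{equation}\label{gb}
|g(x)|+|\partial_hg(x)|\le Ce^{-c|x|}.
\end{equation}
These constants do not depend on the initial state.

Under the monotone coupling of thresholds, raising $h$ lowers every spin. Keeping only its direct effect on the last update of a site gives
\begin{equation}\label{slope}
-m'(h)\ge(1-e^{-n})\,\beta\,\mathrm{sech}^2\beta(4+h).
\end{equation}
At $h=0$ the updates in a box preserve $\mu^+$. Hence $m(0)=m_0$ and $b(0)=0$.

\medskip\noindent\emph{Step 4. Moments.}
For sequential updating put $Y_z=S_z$. For random updating put $Y_z=S_z-w(K_z-n)$, where
\[
w=\langle\tanh\beta(W_0-h)-S_0\rangle
\]
is evaluated in the plane and $W_z$ is the sum of the four neighbours of $z$. Let $X=\sum_zY_z$ on the periodic lattice.

By (\ref{cum}), every cumulant of $X$ is $O(N)$. Those of $X/L$ of order three or more therefore tend to zero. All but $o(N)$ sites are far from the seams, so Step 2 and dominated convergence give, uniformly in $h$,
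\begin{equation}
\mathrm{Var}(X/L)\to\sigma^2(h)\equiv\sum_{z\in\mathbb Z^2}\langle Y_0;Y_z\rangle .
\end{equation}
Given the initial state and the clocks, the spins are monotone functions of independent thresholds. Their conditional covariances are non-negative by Harris' inequality \cite{harris}. Each updated spin has conditional variance at least $\mathrm{sech}^2\beta(4+h)$. Hence
\begin{equation}\label{var}
\sigma^2(h)\ge(1-e^{-n})\,\mathrm{sech}^2\beta(4+h).
\end{equation}
The functions $m$, $b$ and $\sigma^2$ are continuous in $(T,h)$, because Steps 1 and 2 approximate them, locally uniformly, by finite-volume expressions.

It remains to find the mean. For sweeps, take coordinates $z=(x_1,x_2)$ in $(-L/2,L/2]^2$, with each seam between $-1$ and $0$. If $|x_2|\ge|x_1|$, Step 2 compares $z$ with the cut plane, with error $O(e^{-c|x_2|})$, and $g(x_2)$ is of the same order. The update order is symmetric under exchange of the axes. So for all $z$
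\[
\langle S_z\rangle=m+g(x_1)+g(x_2)+O(e^{-c|z|}).
\]
Summing over $z$ gives
\begin{equation}\label{mean}
\langle X\rangle=L^2m(h)+Lb(h)+O(1).
\end{equation}
For Poisson clocks there is no seam, and (\ref{mean}) holds with $b=0$.

\medskip\noindent\emph{Step 5. A fixed number of random updates.}
Let $M_k$ be the total magnetisation after $k$ random updates, and let $k_0=nN$. The Poisson model is the same chain stopped at an independent Poisson time $K=\sum_zK_z$ of mean $k_0$. Given the past, $M_{k+1}-M_k$ has mean $G_k/N$, where $G_k$ is the value of $\sum_z[\tanh\beta(W_z-h)-S_z]$ after $k$ updates. Since $|G_{k+1}-G_k|\le10$,
\[
M_K-M_{k_0}=(K-k_0)\frac{G_K}{N}+O\Big(\frac{(K-k_0)^2}{N}\Big)+Z .
\]
Given $K$, the term $Z$ is, up to sign, a sum of $|K-k_0|$ bounded martingale differences.

In every $p$-norm, $K-k_0=O(N^{1/2})$, so $Z=O(N^{1/4})$ by Burkholder's inequality. By Step 2, also $G_K-wN=O(N^{1/2})$. As $X=M_K-w(K-k_0)$, we obtain $M_{k_0}=X+O(L^{1/2})$ in every $p$-norm. Thus $Lm_w$ and $X/L$ have the same limiting moments.

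Suppose now that $m(h_c)=0$, with $\kappa<1$ at $h_c$ if the updating is sequential. By (\ref{mean}), the mean of $Lm_w$ at $h=h_c+y/L$ tends to $b-ay$. Its variance tends to $\sigma^2=\sigma^2(h_c)$ and its higher cumulants vanish, so the limit is Gaussian. A Gaussian with ratio $v$ of mean to standard deviation has
\[
U=1-\frac{v^4+6v^2+3}{3(v^2+1)^2}=\Phi(v),
\]
which proves (\ref{scal}). If instead $L|h-h_c|\to\infty$, the mean dominates and $U_L\to2/3$. The field $h_c$ is unique by (\ref{slope}), since $\langle m_w\rangle$ is monotone in $h$ for every $L$.

\medskip\noindent\emph{Step 6. Existence of the transition point.}
Recall that $m(0)=m_0>0$. For random updating, $m\to-1+(1+m_0)e^{-n}<0$ as $h\to\infty$, so $m$ has a zero. In case (i), $\kappa<1$ for all $h$, and $m\to-1$.

In case (ii), choose $h_0>0$ with $\kappa<1$ on $[0,h_0]$. The Gibbs state in the field $-h_0$ is unique and has negative magnetisation \cite{fv}. So some finite box with plus boundary has a negative equilibrium mean at its centre. By monotonicity, $m(h_0)$ is at most the mean at that centre after $n$ sweeps of the box from the all-plus state. This converges to the equilibrium mean, so $m(h_0)<0$ for all large $n$.

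In case (iii) we may assume $T\le T_1$. Put
\[
u=e^{-4\beta}\le\tfrac19,\qquad\gamma=\tanh2\beta=\frac{1-u}{1+u},
\]
and take $h\le2$. When $z$ is updated, let $s,s'$ be its left and lower neighbours. The other two neighbours still have their initial values. The conditional mean of $S_z$ is
\begin{equation}\label{lin}
\tfrac\gamma2(s+s')+e_+-e_- ,
\end{equation}
where
\[
e_+=\tanh\beta(s+s'+2-h)-\tanh\beta(s+s')\ge0 ,
\]
and $e_-\ge0$ is the reduction caused by negative initial spins to the right and above. Each of these reduces the mean by at most $\kappa$. When $\kappa<1$ we therefore have $\langle e_-\rangle\le1-m_0$, and averaging (\ref{lin}) gives
\begin{equation}\label{bal}
(1-\gamma)\,m=\langle e_+\rangle-\langle e_-\rangle .
\end{equation}
With $j=\sinh^{-4}2\beta=16u^2/(1-u)^4$ and $u\le1/9$,
\begin{equation}\label{m0}
1-m_0\le\frac{j}{8(1-j)}<5u^2 .
\end{equation}

Define $h_1\in(0,2)$ by $\tanh\beta(2-h_1)=1-\gamma$. Since $\tanh\beta h<\gamma$ for $h<2$, we have $\kappa<1$ on $[h_1,2]$. At $h=2$, $e_+=0$, so $m(2)\le0$. At $h=h_1$, $e_+$ is smallest when $s=s'=1$, so
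\[
e_+\ge\frac{8u^2}{(1+u)(1+4u-u^2)}>5u^2 .
\]
Equations (\ref{bal}) and (\ref{m0}) give $m(h_1)>0$. Hence $m$ has a zero in $(h_1,2]$, and Theorem 1 is proved.

\medskip\noindent\emph{Step 7. Continuity and the static transition.}
For $n=1$ the point $(T,h_c)$ always lies in the open set $\kappa<1$. There $m$ is continuous, and strictly decreasing in $h$. Hence $h_c$, and with it $U^*=\Phi(b/\sigma)$, is continuous in $T$.

For any $n$ and $2\le T<T_c^0$ we have $\kappa\le2\tanh\frac12<1$. The bounds (\ref{gb})--(\ref{slope}) and (\ref{var}) are then uniform in $T$ for $h\le1$. As $T\to T_c^0$, Eq.~(\ref{slope}) gives $h_c\le Cm_0$. Since $b(0)=0$, Eq.~(\ref{gb}) gives $|b(h_c)|\le Cm_0$. Thus $U^*\le Cm_0^4=O((T_c^0-T)^{1/2})$.

\medskip\noindent\emph{Step 8. One sweep at low temperature.}
Let $n=1$, $h=h_c$ and $u\to0$. We compare $S$ with the sweep $\tilde S$ of the plane at $h=2$ from the all-plus state, for which $e_\pm=0$. Read along antidiagonals, $\tilde S$ is a linear automaton of Domany--Kinzel type \cite{dk}, and its correlations obey closed equations like those of Glauber's chain \cite{glauber}.

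Its mean is zero. The correlation $c_i$ of two spins $i$ places apart on an antidiagonal satisfies
\[
c_i=\tfrac14\gamma^2(c_{i-1}+2c_i+c_{i+1})\quad(i\ge1),\qquad c_0=1 .
\]
The bounded solution is $c_i=\tanh^{2i}\beta$. Write $\tilde S_z=\frac\gamma2(\tilde s+\tilde s')+\xi_z$. The $\xi_z$ are martingale differences, hence uncorrelated, with variance $1-\gamma^2(1+c_1)/2=\mathrm{sech}\,2\beta$. Iterating expresses $\tilde S_z$ as a linear combination of them with total weight $1/(1-\gamma)$. Therefore
\begin{equation}\label{st}
\sum_z\langle\tilde S_0\tilde S_z\rangle=\frac{\mathrm{sech}\,2\beta}{(1-\gamma)^2}=\frac{1+u}{2u^{3/2}} .
\end{equation}

At $h_c$, Eqs.~(\ref{bal}) and (\ref{m0}) give $\langle e_+\rangle=\langle e_-\rangle\le5u^2$. Couple the two sweeps by using the same uniform random number at each site. By (\ref{lin}), $\delta=P(S_z\ne\tilde S_z)$ obeys $\delta\le\gamma\delta+5u^2$, so $\delta=O(u)$. It follows that
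\[
P(s\ne s')\ge\tfrac12(1-c_1)-2\delta=2\sqrt u-O(u).
\]
On this event $e_+=\tanh\beta(2-h_c)$, so $\beta(2-h_c)=O(u^{3/2})$. Consequently $e_+=O(u^{3/2})$ in every configuration, and $\kappa\le\gamma+O(u^{3/2})\le1-u$ for small $u$.

By (\ref{loc1}) and Step 2, the covariances of both $S$ and $\tilde S$ are at most $Ce^{-cu|z|}$, with $C,c$ independent of $u$. Let $R$ be a large constant times $u^{-1}\ln(1/u)$. The terms with $|z|>R$ contribute $O(1)$ to either covariance sum. The remaining terms differ by $O(\delta)$ each. From (\ref{st}),
\begin{equation}\label{sig}
\sigma^2=\tfrac12u^{-3/2}+O(u^{-1}\ln^2u).
\end{equation}

In the cut plane, a single sweep does not carry the effect of the seam to the columns $x\le-2$. So $g(x)=0$ there, and $|g(-1)|\le2$. For $x\ge0$, $g(x)$ is the mean spin, because $m=0$. Averaging (\ref{lin}) gives
\[
g(x)=\tfrac\gamma2\left[g(x-1)+g(x)\right]+O(u^{3/2}).
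\]
For $x=0$, the term $g(x-1)$ must be replaced by $m_0$, since the left neighbour has not yet been updated. Solving the recursion,
\[
g(x)=m_0\lambda^{x+1}+O(\sqrt u),\qquad\lambda=\frac{1-u}{1+3u}.
\]
We use this for $x\le R$. For $x>R$, Eq.~(\ref{loc1}) gives $|g(x)|\le4\kappa^x$. Since $\lambda/(1-\lambda)=(1-u)/(4u)$,
\begin{equation}\label{bb}
b=\frac1{2u}+O\big(u^{-1/2}\ln(1/u)\big).
\end{equation}
Equations (\ref{sig}) and (\ref{bb}) give $\sigma^2/b^2=2\sqrt u+O(u\ln^2u)$. Substituting in $U^*=\frac23(1+\sigma^2/b^2)^{-2}$ proves (\ref{lowT}). The last claim of Theorem 2 follows from the intermediate value theorem.

\medskip
We now compare with the simulations of Ref.~\cite{cc}. Theorem 1 covers their random-updating run at $T=0.5$, $\Delta t=5$. The value $U^*\simeq0.44$ reported there cannot persist as $L\to\infty$. The theorem also covers their sequential run at $T=2.0$, $\Delta t=5$. A nearly vanishing $U^*$ needs no separate class, because $\Phi$ is quartic at the origin: $|b|/\sigma=0.3$ already gives $U^*<0.005$. The value $0.44$ corresponds to $|b|/\sigma\simeq2.1$, and Theorem 2 shows that a single sweep attains it.

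The proof does not cover sequential updating with $T\le T_1$ and $2\le n<n_0(T)$. In particular it does not reach the sequential run at $T=0.5$, $h_p=1.9$, $\Delta t=5$, where $\kappa\simeq1.2$. Steps 2--5 use $\kappa<1$ only through (\ref{loc}). We expect (\ref{scal}) to hold for this run as well, but have not proved it.

\section{Summary and conclusions}

The fourth order cumulant at the pulse-induced magnetisation-reversal transition has been obtained in the large-size limit, for all temperatures below $T_c^0$ and all pulse widths under random updating, and in three ranges under sequential updating. In all these cases $m_w$ passes through zero with finite slope, finite correlation length and Gaussian fluctuations. The cumulant follows the single scaling form (\ref{scal}), with $\nu=1$.

Random updating gives $U^*=0$. Under sequential updating, the seams contribute a term of order $L$ to the total magnetisation. In two dimensions this is also the order of its fluctuation, so the cumulant curves can cross at a non-zero height without any critical fluctuations. For a single sweep this height moves continuously from $2/3$ at $T=0$ to $0$ at $T_c^0$. The crossing value thus depends on both the temperature and the updating rule, and does not label a universality class.

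These statements concern the magnetisation at the moment the field is withdrawn. They do not address the later relaxation \cite{smc} or the percolation of spin clusters \cite{bkc}.

\begin{thebibliography}{99}
\bibitem{rmp} B. K. Chakrabarti and M. Acharyya, Rev. Mod. Phys. {\bf 71}, 847 (1999).
\bibitem{korniss} G. Korniss, C. J. White, P. A. Rikvold and M. A. Novotny, Phys. Rev. E {\bf 63}, 016120 (2001).
\bibitem{mc98} A. Misra and B. K. Chakrabarti, Phys. Rev. E {\bf 58}, 4277 (1998).
\bibitem{mc00} A. Misra and B. K. Chakrabarti, J. Phys. A {\bf 33}, 4249 (2000).
\bibitem{smc} R. B. Stinchcombe, A. Misra and B. K. Chakrabarti, Phys. Rev. E {\bf 59}, R4717 (1999).
\bibitem{cc} A. Chatterjee and B. K. Chakrabarti, Phys. Rev. E {\bf 67}, 046113 (2003); cond-mat/0210135.
\bibitem{bkc} S. Biswas, A. Kundu and A. K. Chandra, Phys. Rev. E {\bf 83}, 021109 (2011); arXiv:1008.4529.
\bibitem{selke} W. Selke and L. N. Shchur, J. Phys. A {\bf 38}, L739 (2005); W. Selke, Eur. Phys. J. B {\bf 51}, 223 (2006).
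\bibitem{dlly} P. Doukhan, G. Lang, S. Louhichi and B. Ycart, math-ph/0509041.
\bibitem{penrose} M. D. Penrose, Probab. Surveys {\bf 5}, 1 (2008).
\bibitem{rrn} R. A. Ramos, P. A. Rikvold and M. A. Novotny, Phys. Rev. B {\bf 59}, 9053 (1999).
\bibitem{yang} C. N. Yang, Phys. Rev. {\bf 85}, 808 (1952).
\bibitem{bdc} V. Beffara and H. Duminil-Copin, Probab. Theory Relat. Fields {\bf 153}, 511 (2012).
\bibitem{gs} R. Gheissari and A. Sinclair, \emph{Low-temperature Ising dynamics with random initializations}, arXiv:2106.11296.
\bibitem{pisztora} A. Pisztora, Probab. Theory Relat. Fields {\bf 104}, 427 (1996).
\bibitem{binder} K. Binder, Z. Phys. B {\bf 43}, 119 (1981).
\bibitem{vas} L. N. Vasershtein, Probl. Inf. Transm. {\bf 5}(3), 47 (1969); R. L. Dobrushin, \emph{ibid.} {\bf 7}, 149 (1971).
\bibitem{harris} T. E. Harris, Proc. Cambridge Philos. Soc. {\bf 56}, 13 (1960).
\bibitem{fv} S. Friedli and Y. Velenik, \emph{Statistical Mechanics of Lattice Systems} (Cambridge University Press, 2017), Chap.~3.
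\bibitem{dk} E. Domany and W. Kinzel, Phys. Rev. Lett. {\bf 53}, 311 (1984).
\bibitem{glauber} R. J. Glauber, J. Math. Phys. {\bf 4}, 294 (1963).
\end{thebibliography}

\end{document}
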